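\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{unnumbered}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\trc}{\operatorname{tr.c}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title{The Perfectoid Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a perfectoid field and let $T_n$ be the perfectoid Tate algebra over $K$ in $n\ge1$ variables.
We prove that the quotients of $T_n$ by maximal ideals are exactly the perfectoid fields which are of countable type over $K$ and have topological transcendence degree less than $n$.
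It follows that for $K$ algebraically closed and $n\ge2$, the Nullstellensatz holds for $T_n$ if and only if $K$ is spherically complete with value group $\R_{>0}$ and uncountable residue field.
This closes the gap between the necessary conditions and the sufficient conditions found by Gleason.
We also characterize the perfectoid algebras which are quotients of some $T_n$, and the subsets of an affinoid perfectoid space which are Zariski closed.
Being Zariski closed turns out to be local on the Berkovich spectrum, though not on the adic spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a perfectoid field of residue characteristic $p$.
The {\em perfectoid Tate algebra}
$$T_n=K\langle X_1^{1/p^\infty},\dots,X_n^{1/p^\infty}\rangle$$
consists of the series $\sum a_eX^e$, with $e\in\Z[1/p]_{\ge0}^n$ and $a_e\in K$, in which only finitely many $|a_e|$ exceed any given positive number.
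For the ordinary Tate algebra, the Nullstellensatz says that the quotient by a maximal ideal is a finite extension of $K$.

Gleason~\cite{gleason} discovered that the same statement for $T_n$ is false over $\mathbb C_p$.
For algebraically closed $K$ he gave conditions which are necessary for it to hold, and stronger conditions which are sufficient.
Dine and Garzella~\cite{dg} generalized his counterexample and described the value groups and residue fields which a quotient $T_n/\mm$ can have.
Two problems remained: to say which fields actually occur, and to say for which $K$ the Nullstellensatz is true.
We solve the first as follows.

\begin{unnumbered}
Let $n\ge1$.
A complete valued extension $L$ of $K$ is a quotient of $T_n$ if and only if $L$ is perfectoid, has a dense $K$-subspace of countable dimension, and has topological transcendence degree at most $n-1$ over $K$.
\end{unnumbered}

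The solution of the second is a corollary.
If $K$ is algebraically closed and $n\ge2$, then every $T_n/\mm$ equals $K$ if and only if $K$ is spherically complete, $|K^\times|=\R_{>0}$, and the residue field is uncountable.
(The ``if'' half is essentially Gleason's positive result.)

Dine and Garzella~\cite[Question~1.1]{dg} ask whether the quotients of the $T_n$ make a good class of perfectoid algebras ``of finite type.''
We determine this class.
In characteristic $p$, a perfectoid algebra belongs to it exactly when it has a dense subalgebra of countable dimension and finite transcendence degree $d$, and then $2d+2$ variables are enough.
So the class is much larger than its name suggests.
For instance, it is closed under infinite towers of finite \'etale extensions.

Both results come from one observation.
Suppose that $P(f)=0$ for a tuple $f$ and a polynomial $P$, and that $P$ takes every small value near $f$.
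If $\|g\|<1$, a slight change of $f$ gives $P(f)=g^{p^k}$ for some large $k$, and then $g=P^{1/p^k}(f)$.
Baire's theorem lets us capture countably many $g$ at once, as in the proof of the Menger--N\"obeling embedding theorem~\cite{hw}.
Extraction of $p$-power roots is also what drives Gleason's counterexample.

We then turn from quotients to zero sets.
A subset $Z$ of the Berkovich spectrum of a perfectoid algebra proves to be Zariski closed if and only if each point $x\notin Z$ admits a function $f$ of norm at most $1$ with $\sup_Z|f|<|f(x)|^2$.
In one variable this says that a proper Zariski closed set is the same as a compact set of capacity zero.
For additive subgroups, that condition was found by Poonen~\cite{poonen}.
Lastly we show that a set which is Zariski closed near each point of the Berkovich spectrum is Zariski closed.
The model here is the theory of complete pluripolar sets in complex analysis, where the corresponding theorem is due to Col\c{t}oiu~\cite{coltoiu}.

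\section{Perfectoid algebras and tilting}
\label{tilting}

The group $|K^\times|$ is dense in $\R_{>0}$, and we use this without comment.
Fix a nonzero $\varpi^\flat$ in the tilt $K^\flat$ such that $\varpi=(\varpi^\flat)^\sharp$ satisfies $|p|\le|\varpi|<1$.
The letter $q$ always denotes a power of $p$.
Homomorphisms of Banach algebras are continuous and $K$-linear.

A perfectoid $K$-algebra $A$ carries its spectral norm $\|\;\|$, with unit ball $A^\circ$.
Its Berkovich spectrum $\M(A)$ is compact and Hausdorff.
For $Z\subseteq\M(A)$ put $\|f\|_Z=\sup_{z\in Z}|f(z)|$, which is $0$ if $Z$ is empty.
In any Banach ring, the spectral radius of an element is its maximum on the spectrum \cite[Theorem~1.3.1]{berkovich}.

In characteristic $p$, a perfectoid algebra is just a perfect uniform Banach algebra.
Then $f^e$ makes sense for positive $e\in\Z[1/p]$ and is continuous in $f$, and each $f\in(A^\circ)^n$ defines a homomorphism $\phi_f:T_n\to A$ with $X_i\mapsto f_i$.
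In general, homomorphisms $T_n\to A$ correspond to tuples $f\in(A^{\flat\circ})^n$, and we use the same notation $\phi_f$.

We will need four known facts.
\begin{enumerate}
\item[(P1)] Tilting is an equivalence from perfectoid $K$-algebras to perfectoid $K^\flat$-algebras.
It and its inverse preserve $T_n$, fields, algebraically closed fields, rational localizations, finite \'etale extensions and completed direct limits.
One has $A^\circ/\varpi\cong A^{\flat\circ}/\varpi^\flat$, and $\M(A)=\M(A^\flat)$ with $|g^\sharp(x)|=|g(x)|$.
See \cite[Sections 3 and 5--7]{scholze}.
\item[(P2)] Given $f\in A$ and $\epsilon>0$, there is $g\in A^\flat$ with $\max(|f|,\epsilon)=\max(|g|,\epsilon)$ on $\M(A)$ \cite[Corollary~6.7]{scholze}.
\item[(P3)] The group $H^1(\Spa(A,A^\circ),\OO^+)$ is killed by every $c\in K$ with $|c|<1$, and $H^0=A^\circ$ \cite[Theorem~6.3]{scholze}.
\item[(P4)] A homomorphism of perfectoid algebras is surjective if and only if its tilt is (\cite[Section~3.6]{kl}, \cite[Remark~7.5]{prisms}).
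The quotient of a perfectoid algebra by a maximal ideal is a perfectoid field (\cite[Theorem~7.4]{prisms}, \cite[Theorem~4.2]{kedlaya}).
\end{enumerate}

\section{Two finiteness conditions}

\begin{defn}
A Banach space over $K$ is {\em of countable type} if it has a dense subspace of at most countable dimension.
\end{defn}

Closed subspaces of such a space are again of countable type.
Also, for each $0<t<1$ it has a Schauder basis $(e_i)$ such that $\|\sum c_ie_i\|\ge t\max|c_i|\,\|e_i\|$.
For both facts see \cite[Theorem~3.16]{vanrooij}.

\begin{lemma}
\label{span}
Let $B$ be of countable type, and let $0<r<1$.
There is a countable set $S$ of elements of norm less than $1$ whose closed $K^\circ$-span contains every $x\in B$ with $\|x\|\le r$.
\end{lemma}

\begin{proof}
Take a basis as above with $t=\sqrt r$, scaled so that $t\le\|e_i\|<1$.
If $\|\sum c_ie_i\|\le r$, then $|c_i|\le r/t^2=1$.
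\end{proof}

\begin{defn}
Let $L$ be a complete valued extension of $K$, with completed algebraic closure $M$.
The {\em topological transcendence degree} $\trc(L/K)$ is the least $d$ for which there are $t_1,\dots,t_d\in M$ such that the algebraic closure of $K(t_1,\dots,t_d)$ is dense in $M$.
It is $\infty$ if there is no such $d$.
\end{defn}

\begin{lemma}
\label{invariance}
A perfectoid $K$-algebra $B$ is of countable type if and only if $B^\flat$ is.
For a perfectoid field $L$ over $K$ we have $\trc(L/K)=\trc(L^\flat/K^\flat)$.
\end{lemma}

\begin{proof}
Let $\lambda=((\varpi^\flat)^{1/p})^\sharp$.
We claim that $B$ is of countable type if and only if $\lambda(B^\circ/\varpi)$ lies in a countably generated $K^\circ$-submodule of $B^\circ/\varpi$.
One direction is Lemma~\ref{span}.
For the other, let $N$ be the span of lifts of the generators.
Then $\lambda B^\circ\subseteq N+(\varpi/\lambda)\lambda B^\circ$, so the closure of $N$ contains $\lambda B^\circ$.
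By (P1), the condition in the claim is the same for $B$ and $B^\flat$.

Now $\trc(L/K)\le d$ means that some $d$ elements of $M$ lie in no proper complete algebraically closed subfield containing $K$.
By (P1), the complete algebraically closed fields between $K$ and $M$ correspond under $C\mapsto C^\flat$ to those between $K^\flat$ and $M^\flat$.
In particular $M^\flat$ is the completed algebraic closure of $L^\flat$.
Every element of $M$ has the form $t^\sharp$, and $t^\sharp\in C$ if and only if $t\in C^\flat$.
The second assertion follows.
\end{proof}

\begin{lemma}
\label{dependent}
Suppose $K$ has characteristic $p$, and $L$ is a perfectoid field with $\trc(L/K)<n$.
Then the tuples whose entries are algebraically dependent over $K$ are dense in $L^n$.
\end{lemma}

\begin{proof}
Let $f\in L^n$.
A theorem of Temkin \cite[Theorem~3.2.1]{temkin} says that among any $n>\trc(L/K)$ elements of $M$, one lies in the completed algebraic closure of the field generated over $K$ by the others.
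So after renumbering, $f_n$ lies in the closure $\widehat E$ of the algebraic closure $E$ of $K(f_1,\dots,f_{n-1})$ in $M$.

Put $F=E\cap L$.
The group $\Gal(\overline L/L)$ acts on $E$ by isometries, with fixed field $F$ because $L$ is perfect.
Hence it maps onto $\Gal(E/F)$.
It follows that the perfect field $F$ is henselian, and that $f_n$ is fixed by $\Gal(E/F)$.
By the Ax--Sen--Tate theorem~\cite{ax}, the fixed field of $\Gal(E/F)$ in $\widehat E$ is the closure of $F$.
Thus $f_n$ is a limit of elements of $L$ algebraic over $K(f_1,\dots,f_{n-1})$.
\end{proof}

\section{Quotients of $T_n$}
\label{quotients}

This section contains the two classification theorems and their consequences.
The theorems themselves are proved in Section~\ref{proofs}.
A property holds for {\em generic} $f\in(B^{\flat\circ})^n$ if it holds on a countable intersection of dense open sets.
Such an intersection is dense, by Baire's theorem.

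\begin{theorem}
\label{fields}
Let $n\ge1$, and let $L$ be a complete valued extension of $K$.
There is a surjection $T_n\to L$ if and only if $L$ is perfectoid, $L$ is of countable type over $K$, and $\trc(L/K)\le n-1$.
In that case $\phi_f$ is surjective for generic $f\in(L^{\flat\circ})^n$.
\end{theorem}

By (P4), this describes all the quotients of $T_n$ by maximal ideals.
For example, $\mathbb C_p$ is a quotient of $T_1$ over each of its perfectoid subfields, and the completed algebraic closure of $\mathbb C_p(t)$, for any absolute value extending that of $\mathbb C_p$, is a quotient of $T_2$ over $\mathbb C_p$.

\begin{cor}
\label{nullstellensatz}
Let $K$ be algebraically closed, and let $n\ge2$.
Then $T_n/\mm=K$ for every maximal ideal $\mm$ if and only if the following all hold:
\begin{enumerate}
\item $K$ is spherically complete.
\item $|K^\times|=\R_{>0}$.
\item The residue field $k$ of $K$ is uncountable.
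\end{enumerate}
\end{cor}

\begin{proof}
Tilting preserves (2) and (3).
It also preserves (1): by completeness and scaling, it suffices to test nested balls in $K^\circ$ with radii greater than $|\varpi|$, and these can be seen in $K^\circ/\varpi$.
So by Theorem~\ref{fields} and Lemma~\ref{invariance} we may assume that $K$ has characteristic $p$.

Assume (1)--(3), and let $L$ be a complete extension containing some $t\notin K$.
By (1), the distance from $t$ to $K$ is attained at some $a\in K$, and by (2) it equals $|\lambda|$ for some $\lambda\in K^\times$.
The residue of $s=(t-a)/\lambda$ is transcendental over $k$.
So the elements $1/(s-b)$, where $b$ runs through lifts of the elements of $k$, form an uncountable orthonormal set.
Such a set stays orthonormal when each element is moved by less than $1$, so every dense subspace of $L$ has uncountable dimension.
Hence $L$ is not a quotient of $T_n$.

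Suppose now that one of the conditions fails.
We give $K(t)$ an absolute value for which it has a dense subspace of countable dimension.
By partial fractions, it is enough to find a countably generated subalgebra containing $t$ whose closure contains each $1/(t-a)$.

If (1) fails, take the infimum of the supremum norms on a nested sequence of discs with empty intersection.
Given $a$, some disc of the sequence misses $a$.
If $b$ is its center, then $|t-b|<|a-b|$, so $1/(t-a)$ lies in the closure of $K[t]$.
If (2) fails, take a Gauss norm with $|t|\notin|K^\times|$, and use $K[t,1/t]$.
If (3) fails, take the Gauss norm with $|t|=1$, and adjoin to $K[t]$ the countably many $1/(t-b)$, with $b$ running through lifts of $k$.

In each case the completed perfection $L$ of $K(t)$ is of countable type, and $\trc(L/K)=1$.
By Theorem~\ref{fields} it is a quotient of $T_n$.
\end{proof}

Say that an algebra over a field has {\em transcendence degree at most $d$} if any $d+1$ of its elements satisfy a nonzero polynomial relation.
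It is equivalent to ask that its finitely generated subalgebras have Krull dimension at most $d$.

\begin{theorem}
\label{algebras}
A perfectoid $K$-algebra $B$ is a quotient of some $T_n$ if and only if $B$ is of countable type and $B^\flat$ has a dense $K^\flat$-subalgebra of finite transcendence degree.
If that degree is at most $d$ and $n\ge2d+2$, then $\phi_f$ is surjective for generic $f\in(B^{\flat\circ})^n$.
\end{theorem}

\begin{cor}
\label{towers}
Let $B_0$ be a perfectoid quotient of $T_d$, and let $B_0\to B_1\to\cdots$ be a sequence of maps, each either finite \'etale or a rational localization.
Then the completed direct limit is a quotient of $T_{2d+2}$.
\end{cor}

\begin{proof}
By tilting, assume that $K$ has characteristic $p$.
By Theorem~\ref{algebras} it suffices to find compatible dense subalgebras $A_i\subseteq B_i$ of countable dimension and transcendence degree at most $d$.
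Let $A_0$ be the image of $K[X_1^{1/p^\infty},\dots,X_d^{1/p^\infty}]$.
We take for $A_{i+1}$ the image of a suitable \'etale $A_i$-algebra, so that only density needs to be checked.

If $B_{i+1}=B_i\langle g_1/g_0,\dots,g_m/g_0\rangle$, a small change in the $g_j$ does not affect the localization.
So we may take $g_j\in A_i$ and use $A_i[1/g_0]$.

If $B_{i+1}$ is finite \'etale, write it as $B_i[y_1,\dots,y_m]/(F_1,\dots,F_m)$ with invertible Jacobian.
Approximate $F$ by a system $F'$ with coefficients in $A_i$, and let $J'$ be its Jacobian.
Newton's method gives a solution $y'\in B_{i+1}^m$ of $F'=0$ close to $y$, with $J'(y')$ a unit.
Finitely many monomials in $y$ generate the Banach $B_i$-module $B_{i+1}$.
If $y'$ is close enough to $y$, the same monomials in $y'$ do too.
So we may use $A_i[y',1/J'(y')]$.
\end{proof}

\section{Proofs}
\label{proofs}

By (P1), (P4) and Lemma~\ref{invariance}, it is enough to prove Theorems \ref{fields} and~\ref{algebras} in characteristic $p$.
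We assume throughout this section that $K$ has characteristic $p$.

\begin{defn}
Let $B$ be a perfectoid $K$-algebra.
A tuple $f\in(B^\circ)^n$ is {\em flexible} if there is $P\in K[X_1^{1/p^\infty},\dots,X_n^{1/p^\infty}]$ which maps every neighborhood of $f$ in $(B^\circ)^n$ onto a neighborhood of $0$ in $B$.
\end{defn}

\begin{prop}
\label{baire}
If $B$ is of countable type and the flexible tuples are dense in $(B^\circ)^n$, then $\phi_f$ is surjective for generic $f$.
\end{prop}

\begin{proof}
Let $R=K^\circ[X_1^{1/p^\infty},\dots,X_n^{1/p^\infty}]$, a perfect subring of $T_n^\circ$.
Fix $g\in B$ with $\|g\|<1$.
We claim that the tuples $f$ with $g\in\phi_f(R)$ are dense.

Let $U\subseteq(B^\circ)^n$ be open and nonempty.
It contains a flexible tuple, so $P(U)$ is a neighborhood of $0$ for some $P$.
After multiplying $P$ by a nonzero constant we have $P\in R$.
Since $g^q\to0$, there are $q$ and $f\in U$ with $P(f)=g^q$.
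Then $g=\phi_f(P^{1/q})$, and the claim is proved.

Choose $S$ as in Lemma~\ref{span}, with $r=|\varpi|$.
For $g\in S$ and $m\ge1$, the set
$$\{\,f:\|g-P(f)\|<1/m\text{ for some }P\in R\,\}$$
is open, because each $P(f)$ is continuous in $f$, and it is dense by the claim.
Let $f$ lie in all these sets.
The closure of $\phi_f(R)$ is a $K^\circ$-module containing $S$, so it contains $\varpi B^\circ$.
Given $x_0\in\varpi B^\circ$, we can therefore write successively $x_j=\phi_f(P_j)+\varpi x_{j+1}$ with $P_j\in R$ and $x_{j+1}\in\varpi B^\circ$.
Then $x_0=\phi_f(\sum\varpi^jP_j)$.
\end{proof}

For the bound on $\trc$ we need to know that zero sets in one variable are small.
Define the {\em capacity} of $Z\subseteq\M(T_1)$ by
$$\capa(Z)=\inf_P\|P\|_Z^{1/\deg P},$$
where $P$ runs over the nonconstant monic polynomials in $K^\circ[X]$.
As in \cite{poonen}, we study the zeros of a series through those of its truncations.

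\begin{lemma}
\label{small}
The zero set of a nonzero $F\in T_1$ has capacity zero.
If $K$ is algebraically closed, every point of a set of capacity zero is $K$-rational.
\end{lemma}

\begin{proof}
Assume $\|F\|=1$, and let $e$ be the largest exponent whose coefficient has absolute value $1$.
If $e=0$, then $F$ has no zeros.
Otherwise, given $0<\epsilon<1$, choose a finite partial sum $G$ of $F$ with $\|F-G\|\le\epsilon$, and $q$ with $G^q\in K^\circ[X]$.
By Weierstrass preparation, $G^q$ is a unit of $K^\circ\langle X\rangle$ times a monic $P\in K^\circ[X]$ of degree $eq$.
At a zero of $F$ we have $|P|=|G|^q\le\epsilon^q$.
So the capacity is at most $\epsilon^{1/e}$.

If $K$ is algebraically closed and $x\in Z$, factoring $P$ shows that $\inf_{a\in K}|(X-a)(x)|\le\capa(Z)$.
The second assertion follows, since $K$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fields}]
Suppose $L$ is a quotient of $T_n$.
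Then it is perfectoid and of countable type.
Let $x_i\in L^\circ$ be the image of $X_i$.
The algebraic closure of $K(x_1,\dots,x_n)$ is dense in the completed algebraic closure $M$ of $L$.

Since $T_n$ is not a field, the kernel contains some $F\ne0$.
Let $j\ge1$ be least such that the series $F(x_1,\dots,x_j,X_{j+1},\dots,X_n)$ is zero.
Let $C\subseteq M$ be the completed algebraic closure of $K(x_1,\dots,x_{j-1})$.
Expand $F(x_1,\dots,x_{j-1},X_j,\dots,X_n)$ in the variables $X_{j+1},\dots,X_n$.
Some coefficient is a nonzero element of $C\langle X_j^{1/p^\infty}\rangle$, and it vanishes at $x_j$.
Lemma~\ref{small}, applied over $C$, gives $x_j\in C$.
So $x_j$ can be dropped from the list, and $\trc(L/K)\le n-1$.

Conversely, suppose $L$ satisfies the three conditions.
By Proposition~\ref{baire} and Lemma~\ref{dependent}, it suffices to show that an algebraically dependent tuple $f\in(L^\circ)^n$ is flexible.
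Choose a nonzero $P\in K[X_1,\dots,X_n]$ of least degree with $P(f)=0$.
It is not a $p$-th power, and $K$ is perfect, so some $\partial P/\partial X_i$ is nonzero.
This derivative has smaller degree than $P$, so it does not vanish at $f$.
By Hensel's lemma in the variable $X_i$, the polynomial $P$ maps each neighborhood of $f$ onto a neighborhood of $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{algebras}]
In a quotient of $T_n$, the image of $K[X_1^{1/p^\infty},\dots,X_n^{1/p^\infty}]$ is a dense subalgebra of countable dimension and of transcendence degree at most $n$.

Conversely, let $A\subseteq B$ be a dense subalgebra of transcendence degree at most $d$, and let $n\ge2d+2$.
By Proposition~\ref{baire} it suffices to show that every $f\in(A\cap B^\circ)^n$ is flexible.
The scheme $Y=\Spec K[f_1,\dots,f_n]$ is a reduced closed subscheme of $\mathbb A^n$ of dimension at most $d$.
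Its points at infinity and the directions of its secant lines lie in a closed subset of $\mathbb P^{n-1}$ of dimension at most $2d<n-1$.
As $K$ is infinite, some vector $v=(c_1,\dots,c_{n-1},1)\in K^n$ has its direction outside this subset.

Projection along $v$ is then finite on $Y$ and injective on geometric points.
So if $u_i=f_i-c_if_n$, the map $Y\to\Spec K[u_1,\dots,u_{n-1}]$ is a universal homeomorphism, and hence an isomorphism on perfections \cite[Lemma~3.8]{witt}.
Thus $f_n^q=Q(u_1,\dots,u_{n-1})$ for some $q$ and some polynomial $Q$ over $K$.
Put
$$P=X_n-Q(X_1-c_1X_n,\dots,X_{n-1}-c_{n-1}X_n)^{1/q}.$$
Then $P(f+bv)=b$ for all $b\in B$, so $f$ is flexible.
\end{proof}

\section{Zero sets}
\label{zerosets}

Let $K$ again have any characteristic, and let $A$ be a perfectoid $K$-algebra.
A subset of $\M(A)$ is {\em Zariski closed} if it is the set of common zeros of a family of elements of $A$.
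Whether a function vanishes at a point of the adic spectrum depends only on the associated point of $\M(A)$, so this agrees with the usual notion.

\begin{theorem}
\label{criterion}
A subset $Z\subseteq\M(A)$ is Zariski closed if and only if
\begin{equation}
\label{thin}
\text{for each $x\notin Z$ there is $f\in A^\circ$ with $\|f\|_Z<|f(x)|^2$.}
\end{equation}
\end{theorem}

\begin{proof}
A Zariski closed set clearly satisfies~\eqref{thin}.
By (P2), if \eqref{thin} holds for $A$ then it holds for $A^\flat$.
Also $g$ and $g^\sharp$ have the same zeros.
So for the converse we may assume that $K$ has characteristic $p$.

Fix $c\in K$ with $0<\theta=|c|<1$.

\medskip
\noindent{\em Step 1: If $g\in A$ and $\|g\|_Z<\delta$, there is $h\in A$ with $\|h\|\le\delta/\theta$ and $\|g-h\|_Z<\theta^{1/2}\delta$.}

The set $W=\{|g|\ge\delta\}$ is compact and misses $Z$.
For $x\in W$ take $f$ as in~\eqref{thin}.
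Multiplying by a constant of absolute value slightly less than $1$, we may assume $|f(x)|<1$.
Replacing $f$ by a suitable power $f^e$, we may then assume $\theta<|f(x)|<\theta^{3/4}$.
By compactness we obtain $f_1,\dots,f_s\in A^\circ$ such that $\|f_i\|_Z<\theta^{3/2}$ for all $i$, and $\max_i|f_i|>\theta$ on $W$.

Let $A'$ be the quotient of the ordinary Tate algebra $A\langle Y_1,\dots,Y_s\rangle$ by the closure of the ideal generated by the $cY_i-f_i$.
On $\M(A')$ we have $|f_i|\le\theta$ for all $i$, and hence $|g|<\delta$.
So the spectral radius of $g$ in $A'$ is less than $\delta$.
For large $q$, the element $g^q$ is therefore represented by a series $\sum a_\alpha Y^\alpha$ with $\max\|a_\alpha\|<\delta^q$.
Define $h\in A$ by
$$h^q=\sum_{|\alpha|<q}a_\alpha(f/c)^\alpha .$$
Then $\|h\|\le\delta/\theta$.
At a point $z\in Z$ we have $|f_i(z)/c|<\theta^{1/2}$, so we may substitute $Y_i=f_i(z)/c$.
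This gives
$$|(g-h)(z)|^q=\Bigl|\sum_{|\alpha|\ge q}a_\alpha(z)(f(z)/c)^\alpha\Bigr|\le\theta^{q/2}\max\|a_\alpha\|,$$
and Step 1 follows.

\medskip
\noindent{\em Step 2: $Z$ is Zariski closed.}

Apply Step 1 to $g$, then to $g-h$, and so on, and add the results.
We find that if $\|g\|_Z<\delta$, some $h$ with $\|h\|\le\delta/\theta$ agrees with $g$ on $Z$.

Now let $x\notin Z$.
By~\eqref{thin} there is $g$ with $\|g\|_Z<|g(x)|$.
Since $\theta$ may be taken as close to $1$ as we like, we can arrange that $\|g\|_Z<\delta<\theta|g(x)|$.
Then $g-h$ vanishes on $Z$ and not at $x$.
\end{proof}

The proof recovers the known fact that $\M(A)$ and $\M(A^\flat)$ have the same Zariski closed sets.

\begin{cor}
\label{capacity}
Let $K$ be algebraically closed of characteristic $p$.
A proper compact subset $Z$ of the disc $\M(T_1)$ is Zariski closed if and only if $\capa(Z)=0$.
\end{cor}

\begin{proof}
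Necessity is Lemma~\ref{small}.
Suppose $Z$ is nonempty and $\capa(Z)=0$.
By the same lemma, $Z$ is a compact subset of $K^\circ$.
Given $x\notin Z$, let $\rho=\min_{z\in Z}|(X-z)(x)|>0$.
Choose a monic $P\in K^\circ[X]$, of degree $m$ say, with $\|P\|_Z<\rho^{2m}$.
Replace each root $a$ of $P$ by a nearest point $a'$ of $Z$.
This does not increase $\|P\|_Z$, since $|z-a'|\le\max(|z-a|,|a-a'|)=|z-a|$ for $z\in Z$.
Now $|P(x)|\ge\rho^m$, so~\eqref{thin} holds.
\end{proof}

Although $T_n$ is not noetherian, the number of equations needed for a zero set is bounded, just as in Kronecker's theorem on polynomial rings.

\begin{prop}
\label{kronecker}
Every Zariski closed $Z\subseteq\M(T_n)$ is the set of common zeros of $n+1$ elements.
\end{prop}

\begin{proof}
We may assume that $K$ has characteristic $p$.
The ideal $I$ of functions vanishing on $Z$ is closed, and so of countable type.
Hence the complement of $Z$ is a countable union of compact sets $W=\{|g|\ge1\}$ with $g\in I$.
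For each such $W$, the tuples in $I^{n+1}$ with no common zero on $W$ form an open set.
By Baire's theorem it suffices to show that this set is dense.

Given $(f_0,\dots,f_n)\in I^{n+1}$, let $W'$ be the image of $W$ in the Berkovich affine space of dimension $n+1$ under $(f_0/g,\dots,f_n/g)$.
It is compact.
Fix a small $r\in|K^\times|$.
The Gauss point of the polydisc of radius $r$ is not in $W'$, because its residue field has transcendence degree $n+1$ over that of $K$, while for points of $\M(T_n)$ this degree is at most $n$.
So there are a nonzero polynomial $P$, with Gauss norm $\|P\|_r$, and a number $t<1$, such that no point of the polydisc with $|P|>t\|P\|_r$ lies in $W'$.

Choose $c\in K^{n+1}$, with each $|c_j|$ slightly less than $r$, such that the terms of $P(c)$ have distinct absolute values.
Then $|P(c)|>t\|P\|_r$, so $c\notin W'$.
Thus the functions $f_j-c_jg$ have no common zero on $W$.
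\end{proof}

So the failure in Corollary~\ref{nullstellensatz} is already visible on finite systems of equations.

\begin{cor}
Suppose $K$ is algebraically closed and fails one of the conditions of Corollary~\ref{nullstellensatz}.
Then there are three elements of $T_2$ which have no $K$-rational common zero and yet do not generate the unit ideal.
\end{cor}

\begin{proof}
Choose $\mm$ with $T_2/\mm\ne K$.
Its zero set is a single point, which is not $K$-rational.
Apply Proposition~\ref{kronecker}.
\end{proof}

\section{Local and global zero sets}
\label{local}

By a {\em rational neighborhood} of $x\in\M(A)$ we mean a set
$$U=\{\,|a_1|\le1,\dots,|a_k|\le1,\ |b_1|\ge1,\dots,|b_l|\ge1\,\},$$
with $a_i,b_j\in A$, for which all the inequalities are strict at $x$.
These sets form a neighborhood basis at $x$, and $U$ is the spectrum of a perfectoid algebra $\OO(U)$.

\begin{theorem}
\label{locality}
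Let $Z\subseteq\M(A)$.
Suppose each point of $\M(A)$ has a rational neighborhood $U$ such that $Z\cap U$ is Zariski closed in $U$.
Then $Z$ is Zariski closed.
\end{theorem}

The last step of the proof is a version of Rossi's local maximum modulus principle~\cite{rossi}, with (P3) in place of the solution of a Cousin problem.

\begin{proof}
The hypothesis makes $Z$ closed, and it survives shrinking $U$.
So we may take the $a_i$ and $b_j$ in the image of $\sharp$, tilt, and assume that $K$ has characteristic $p$.

Suppose~\eqref{thin} fails at some $x\notin Z$.
By scaling,
\begin{equation}
\label{fails}
|a(x)|\le\|a\|^{1/2}\|a\|_Z^{1/2}\qquad\text{for all }a\in A.
\end{equation}

\medskip
\noindent{\em Step 1: A set smaller than its hull.}

Let $\pi:\M(A\langle w^{1/p^\infty}\rangle)\to\M(A)$ be the projection, and let
$$H=\{|w|\le|\varpi|\}\cup\pi^{-1}(Z).$$
Let $B$ be the completion of $A\langle w^{1/p^\infty}\rangle$ for $\|\;\|_H$.
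It is a perfectoid algebra.
Its spectrum is the set of points $y$ with $|F(y)|\le\|F\|_H$ for all $F$.

For $F=\sum a_ew^e$, evaluation at Gauss points of the fibers shows that $\|F\|_H$ bounds both $\|a_e\|\,|\varpi|^e$ and $\|a_e\|_Z$.
By~\eqref{fails} it bounds $|a_e(x)|\,|\varpi|^{e/2}$ too.
So the Gauss point of radius $|\varpi|^{1/2}$ above $x$ lies in $\M(B)$.
Thus $\Sigma=\M(B)\setminus H$ is nonempty.

\medskip
\noindent{\em Step 2: A local peak function.}

Let $E$ be the closure of $\Sigma$.
There is a smallest closed set $\Gamma\subseteq E$ on which each $|g|$, $g\in B$, attains its maximum over $E$, namely the Shilov boundary~\cite{em}.
Choose $y\in\Gamma$ with $|w(y)|=\|w\|_E$, which exceeds $|\varpi|$.
Let $U$ be a rational neighborhood of $\pi(y)$ as in the hypothesis.
Let $V'\subseteq\M(B)$ be the open set on which $|w|>|\varpi|$ and the inequalities defining $U$ are strict.
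Choose an open set $V$ with $y\in V$ and $\overline V\subseteq V'$.

The closed set $E\setminus V$ does not contain $\Gamma$, so some $g\in B$ has $\|g\|_E>\|g\|_{E\setminus V}$.
Put $m=\|g\|_{E\setminus V}$, and pick $y'\in\Sigma$ with $|g(y')|>m$.
Then $y'\in V$ and $\pi(y')\notin Z$.
Choose $f\in\OO(U)^\circ$ vanishing on $Z\cap U$ but not at $\pi(y')$.
For large $q$, the function $h=gf^{1/q}$ on $V'$ has $|h(y')|>m$.

The points of $V'\cap H$ lie above $Z$, so $h$ vanishes there.
Every other point of $V'\setminus V$ lies in $E\setminus V$.
Hence $|h|\le m$ on $V'\setminus V$.
After replacing $h$ by a constant multiple of a high power, we have
$$|\varpi|^{1/2}<\sup_{V'}|h|<1,\qquad|h|<|\varpi|\text{ on }V'\setminus V,\qquad h=0\text{ on }V'\cap H.$$

\medskip
\noindent{\em Step 3: A global peak function.}

The preimages of $V'$ and $\M(B)\setminus\overline V$ form an open cover of $\Spa(B,B^\circ)$.
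Because the inequalities above are strict, $h$ on the first set and $0$ on the second glue to a section $\sigma$ of $\OO^+/\varpi$.
Choose $c\in K$ with $|\varpi|^{1/2}<|c|<1$.
By (P3), $c\sigma$ lifts to some $b\in B^\circ$.

At each point of $H$ we have $|b|\le|\varpi|$, so $\|b\|\le|\varpi|$ by the definition of $B$.
But at a point of $V'$ where $|h|>|\varpi|^{1/2}$ we have $|b|=|ch|>|\varpi|$.
This contradiction proves~\eqref{thin}, and Theorem~\ref{criterion} finishes the proof.
\end{proof}

It is essential here that each point lies in the interior of some $U$.
The next example is modeled on the lacunary curve of Diederich and Forn{\ae}ss~\cite{df}.

\begin{prop}
\label{example}
There is a perfectoid $K$-algebra $A$, an element $t\in A$, and a set $Z\subseteq\{|t|=1\}$ which is Zariski closed in $\{|t|\le1\}$ and in $\{|t|\ge1\}$, but not in $\M(A)$.
\end{prop}

\begin{proof}
By tilting, assume that $K$ has characteristic $p$.
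Let $A$ be the completed perfection of the affinoid algebra of $\{|\varpi|\le|t|\le|\varpi|^{-1},\ |y|\le1\}$.
Put $k_i=3^i$.
We will choose integers $0=N_0<N_1<\cdots$ with $N_i-N_{i-1}\ge ik_i$.
Set
$$h_i=\sum_{j=1}^i\varpi^{k_j}(t^{N_j}+t^{-N_j}),\qquad Z_i=\{\,|t|=1,\ |y-h_i|\le|\varpi|^{k_{i+1}}\,\}.$$
The compact sets $Z_0,Z_1,\dots$ decrease strictly.
Let $Z$ be their intersection.

On $\{|t|\le1\}$ the function $f_i=t^{N_i}(y-h_i)$ has norm at most $1$, and $\|f_i\|_Z\le|\varpi|^{3k_i}$.
Let $x\notin Z$.
If $|t(x)|=1$, then $|f_i(x)|$ is eventually a positive constant.
If $|t(x)|<1$, then $|f_i(x)|=|\varpi|^{k_i}$ for large $i$, because $f_i\equiv-\varpi^{k_i}$ modulo $t^{N_i-N_{i-1}}$.
By Theorem~\ref{criterion}, $Z$ is Zariski closed in $\{|t|\le1\}$.
By symmetry it is Zariski closed in $\{|t|\ge1\}$.

Now suppose $N_1,\dots,N_i$ have been chosen, and write $N=N_{i+1}$.
Let $f\in A^\circ$ satisfy $\|f\|_{Z_i}>1/4$.
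Substitute $y=h_i+\varpi^{k_{i+1}}s$.
For some $r>1$, independent of $f$ and $N$, the region $r^{-1}\le|t|\le r$, $|s|\le r$ lies in $\M(A)$.
Hence
$$f=\sum a_{\alpha\beta}t^\alpha s^\beta,\qquad|a_{\alpha\beta}|\le r^{-|\alpha|-\beta},\qquad\|f\|_{Z_i}=\max|a_{\alpha\beta}|.$$
Divide $f$ by a largest coefficient and reduce to the residue field.
The result is a nonzero finite sum $G$ in which $|\alpha|\le C=\log4/\log r$.

Put $z=s-t^N-t^{-N}$, and let $\nu$ be the least exponent of $z$ when $G$ is written in terms of $t$ and $z$.
For large $q$, the Laurent polynomial $G^q$ is divisible by $(s-t^N-t^{-N})^{q\nu}$.
Comparing the ranges of the exponents of $t$ gives $\nu\le C/N$.
Since $Z_{i+1}$ is defined in $Z_i$ by $|z|\le\rho$, where $\rho=|\varpi|^{k_{i+2}-k_{i+1}}$, we get
$$\|f\|_{Z_{i+1}}\ge\rho^{C/N}\|f\|_{Z_i}.$$
Take $N$ so large that $\rho^{C/N}\ge2^{-2^{-i-1}}$.

With these choices, induction shows that if $f\in A^\circ$ and $\|f\|_{Z_0}>1/2$, then $\|f\|_{Z_i}>1/4$ for all $i$.
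By compactness, such an $f$ does not vanish on $Z$.
Any $f\in A^\circ$ which is nonzero somewhere on $Z_0$ has a root $f^{1/q}$ with $\|f^{1/q}\|_{Z_0}>1/2$.
So every function vanishing on $Z$ vanishes on $Z_0$, and $Z$ is not Zariski closed.
\end{proof}

\section{Questions}

If $B$ is a quotient of $T_n$, then the completed residue field at each point of $\M(B)$ has topological transcendence degree at most $n$.
We do not know whether the hypothesis of Theorem~\ref{algebras} can be tested at points in this way.

\begin{question}
Let $B$ be a perfectoid $K$-algebra of countable type whose completed residue fields have bounded topological transcendence degree.
Is $B$ a quotient of some $T_n$?
\end{question}

For fields, Theorem~\ref{fields} gives the exact number of variables.
For general algebras we have only an upper bound.

\begin{question}
Can $2d+2$ be replaced by $2d+1$ in Theorem~\ref{algebras}?
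\end{question}

\end{document}
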